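\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\wt}{\widetilde}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Dat}{\mathrm{Dat}}
\newcommand{\Meth}{\mathrm{Meth}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\glue}{\mathsf{glue}}
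\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\isSet}{\mathsf{isSet}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Equality reflection for sets in the C-systems\\
defined by a universe category}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend homotopy type theory by universes of strict sets. These types satisfy
the equality reflection rule, and every set is equivalent to one of them. We also
make the groupoid laws for paths and the semiring laws for natural numbers
judgmental. We prove that the extension is conservative in the strong sense:
every new type is equivalent to an old one, and every new term of an old type is
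homotopic to an old term. This is a univalent form of Hofmann's conservativity
theorem.

For the proof we construct a universe category from a logical functor between
$\infty$-categories and impose the new equations on its universe.
\end{abstract}

\subsection{Introduction}

C-systems, or contextual categories \cite{Cartmell}, are the algebraic form of
dependent type theories. In \cite{V} Voevodsky attached a C-system
$CC({\cal C},p)$ to a category $\cal C$ with a final object and a morphism
$p:\wt U\to U$ with chosen pull-backs. Its types are morphisms to $U$ and its
substitution is composition. An equation that has been arranged once, for $p$,
therefore holds judgmentally in every context. We apply this idea to a question
about syntax. Which judgmental equations can be added to a univalent type theory
without changing what it proves?

In the presence of uniqueness of identity proofs and function extensionality,
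Hofmann \cite{Hofmann} showed that one may add the reflection rule, which turns
every path into a judgmental equation (see also \cite{WST,KLi}). Uniqueness of
identity proofs is what allows one to compare the different ways of translating
an equation back into a path. It contradicts univalence.

The problem of extending Hofmann's theorem to univalent theories was taken up by
Bocquet \cite{B1,B2}. The motivating examples are strict propositions, strict
algebraic structures, and strict laws for arithmetic and for composition of
paths. He relates their conservativity to the $0$-truncatedness of a freely
generated higher congruence. As far as we know these examples have remained open.
Strict propositions \cite{GCST} and strict sets \cite{Coquand} are known to have
univalent models, which gives consistency only. Two-level type theory is
conservative \cite{ACKS}, but its strict equality cannot be deduced from a path.

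In this paper $T$ is a type theory with a cumulative hierarchy of univalent
universes, $\W$-types and pushouts. Its extension $T^+$ has strict sets, strict
groupoid laws and strict arithmetic. Theorem \ref{main} says that the initial
models of $T$ and $T^+$ are weakly equivalent in the sense of \cite{KL18}. Strict
propositions, monoids, rings and categories are definable from strict sets, so
they too can be used conservatively (Example \ref{examples}).

The proof goes through one construction, which applies to both theories. Given a
model $M$ and a logical functor $F$ from an $\infty$-category to the localization
of $M$, it produces a universe category whose C-system is a model over $M$
presenting $F$. When $M$ is initial it follows that $F$ has a section. The theorem
is obtained by applying this twice.

For $T$ the construction belongs to a known line of work. Shulman
\cite[Remark 1.4]{Shulman} proposed to strictify a small $\infty$-category inside
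its presheaves, and this was developed by Nguyen and Uemura \cite{NU} and
Cherradi \cite{Cherradi}. Versions of the internal language conjecture of
\cite{KL18} with univalent universes were recently proved by Petrowitsch
\cite{Pet} and Maruyama \cite{Mar}. Our contribution is the construction for
$T^+$ in Section \ref{sec.plus}, and the theorem that follows from it. Since it
depends on the details of the universe, we treat $T$ in full in Sections
\ref{sec.univ} and \ref{sec.T}.

We work in ZFC with arbitrarily large inaccessible cardinals. As in \cite{V}, a
construction whose details are needed later is presented as a Problem followed by
a Construction. Unlike \cite{V}, we write composition in the usual order.

\subsection{The theories $T$ and $T^+$}

For a C-system $M$ let $\partial:\Tm_M\to\Ty_M$ be the morphism from the presheaf
of terms to the presheaf of types, and let $p_A:\Gamma.A\to\Gamma$ be the
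canonical projections. For a universe $p:\wt U\to U$ and $A:\Gamma\to U$ we write
$(\Gamma;A)$ for the chosen pull-back. We use three constructions of \cite{V}.
\begin{enumerate}
\item[(V1)] The objects of $CC({\cal C},p)$ are the sequences $A_1,\dots,A_n$ with
$A_{k+1}:(pt;A_1,\dots,A_k)\to U$. Taking iterated pull-backs is a fully faithful
functor $int$ to $\cal C$.
\item[(V2)] A functor $\tau:{\cal C}\to{\cal C}'$ that preserves the final object
and the pull-backs of $p$, together with a pull-back square from $\tau(p)$ to
$p'$, defines a homomorphism $CC({\cal C},p)\to CC({\cal C}',p')$. On types and
terms it applies $\tau$ and composes with the square.
\item[(V3)] There is an isomorphism $M\cong CC(PreShv(M),\partial)$.
\end{enumerate}

If $p$ is a universe in a presheaf category, the premises of a rule form an
object of this category, such as $\sum_{A:U}U^{\wt U_A}$. An {\em operation} on
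$p$ is a morphism out of such an object. A {\em model} of a theory is a small
C-system whose universe $\partial$ carries the operations of the theory, subject
to its equations. Operations on $p$ induce operations on $CC({\cal C},p)$ by
composition, and these satisfy the same equations (cf.\ \cite[Section 1]{KL21}).

\begin{definition}\rm
The theory $T$ has the following structure.
\begin{enumerate}
\item The formers $1$, $\Sigma$, $\Pi$, with judgmental $\beta$- and $\eta$-rules.
\item The {\em inductive formers} $\Id$, $0$, $+$, $\N$, $\W$ and pushouts, with
dependent eliminators into all types. As in \cite{Book}, the computation rules are
judgmental, except that the one for the path constructor $\glue$ is a path.
\item Closed types $\UU_0,\UU_1,\dots$ with decodings $\El$, lifts
$\UU_i\to\UU_{i+1}$ that commute with $\El$, and a code for $\UU_i$ in
$\UU_{i+1}$. Each $\UU_i$ has codes for the formers above, and these commute
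judgmentally with $\El$ and with the lifts.
\item Function extensionality and univalence, in the form of terms of the types
$$\Big(\prod_{x:A}\isContr(B)\Big)\to\isContr\Big(\prod_{x:A}B\Big),\qquad
\prod_{a:\UU_i}\isContr\Big(\sum_{b:\UU_i}\El\,a\simeq\El\,b\Big).$$
\end{enumerate}
\end{definition}

\begin{definition}\rm
The theory $T^+$ is $T$ with the following additions.
\begin{enumerate}
\item[(R1)] Closed types $\St_i$ of {\em strict sets}, with codes in $\UU_{i+1}$,
maps $\iota:\St_i\to\UU_i$, and lifts $\St_i\to\St_{i+1}$ that commute with
$\iota$. Each $\St_i$ has codes for $1$, $\Sigma$ and $\Id$, and for the product
of a family in $\St_i$ indexed by any type in $\UU_i$. These commute judgmentally
with $\iota$ and with the lifts.
\item[(R2)] The reflection rule: for $s:\St_i$, $x,y:\El(\iota s)$ and
$u:\Id(x,y)$ one has $x\equiv y$ and $u\equiv\refl$.
\item[(R3)] A term of
$\prod_{a:\UU_i}\big(\isSet(\El\,a)\to\isContr(\sum_{s:\St_i}\Id(\iota s,a))\big)$.
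\item[(G)] Operations $u\cdot v$ and $u^{-1}$ on the paths of every type, which
together with $\refl$ satisfy the associativity, unit and inverse laws
judgmentally.
\item[(A)] Operations $+$ and $\times$ on $\N$, which together with $0$ and
$1=\mathsf{suc}\,0$ satisfy the laws of a commutative semiring judgmentally, and
such that $\mathsf{suc}\,x\equiv x+1$.
\end{enumerate}
\end{definition}

Both notions of model are essentially algebraic. By the syntax of $T$ and $T^+$ we
mean their initial models $I$ and $I^+$. Let $j:I\to I^+$ be the unique
homomorphism of models of $T$.

\begin{remark}\rm
By (R2) strict sets are sets, and by (R3) every set is equivalent to a strict one.
One cannot ask that every set be strict itself. The type
$\sum_{X:\UU_0}\Id(1+1,X)$ is contractible. Reflection for it would identify
$\refl$ with the loop that exchanges the two summands.
\end{remark}

\subsection{On localizations of C-systems}
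\label{sec.loc}

\begin{lemma}
\label{spheres}
Let $C$ and $C'$ be $\infty$-categories with finite limits.
\begin{enumerate}
\item If every morphism to $X\in C$ has a section, then $X$ is initial.
\item Let $H:C\to C'$ be left exact and essentially surjective. If for every
morphism $f$ every section of $H(f)$ is homotopic to the image of a section of
$f$, then $H$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n\ge0$. The extensions of a map $\partial\Delta^n\to\mathrm{Map}(X,Y)$ to
$\Delta^n$ are the sections of $X\times_{Y^{\partial\Delta^n}}Y\to X$. So in the
first case $\mathrm{Map}(X,Y)$ is contractible, and in the second case
$\mathrm{Map}(X,Y)\to\mathrm{Map}(HX,HY)$ is a weak equivalence.
\end{proof}

Let $E$ be a locally cartesian closed $\infty$-category with a final object. Fix a
type former and parameters for it in a slice $E/X$. A {\em datum} is an object $C$
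of the slice with the following structure.
\begin{itemize}
\item For $1$ and $\Sigma_AB$, a morphism to $C$ from $X$, respectively from the
composite $B\to A\to X$. The datum is {\em universal} if this morphism is
invertible.
\item For $\Pi_AB$, a morphism $C\times_XA\to B$ over $A$. It is universal if it
makes $C$ a dependent product.
\item For an inductive former, an algebra structure. This is nothing for $0$, a
cocone for $+$ and for pushouts, a point and an endomorphism for $\N$, and a
morphism $\sum_AC^B\to C$ for $\W$. For $\Id_A$ the object $C$ lies over
$A\times_XA$ and the structure is a lift of the diagonal. The datum is universal
if it is an initial algebra and remains so after every base change. For $\Id_A$
this means that $A\to C$ is invertible.
\end{itemize}
In each case universal data are stable under base change, and they form a space
that is empty or contractible.

\begin{definition}\rm
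A morphism of $E$ is {\em univalent} if its classifying map to the presheaf
$X\mapsto(E/X)^{\simeq}$ is a monomorphism. A {\em $T$-category} is a small $E$
as above in which all universal data exist, together with univalent morphisms
$\wt u_i\to u_i$ for $i\ge0$. We require that the classes $\cK_i$ of their
pull-backs increase with $i$ and are closed under the formers, and that
$u_i\to1$ belongs to $\cK_{i+1}$. A functor is {\em logical} if it preserves
finite limits, universal data and, up to equivalence, the morphisms
$\wt u_i\to u_i$.
\end{definition}

For a model $M$ of $T$ let $\gamma:M\to LM$ be the $\infty$-categorical
localization at the homotopy equivalences. Call a functor $e:M\to E$ {\em exact}
if it preserves the final object and the canonical pull-backs, and takes the data
given by $1$, $\Sigma$, $\Pi$, $\Id$ to universal ones. We use the following
results of \cite{Kapulkin} and \cite[Sections 7.5, 7.6]{Cisinski}; see also
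\cite{AP}.
\begin{enumerate}
\item[(L1)] $LM$ has finite limits and is locally cartesian closed, and $\gamma$
is exact.
\item[(L2)] Every object of $LM/\gamma\Gamma$ is equivalent to some $\gamma(p_A)$.
Every section of $\gamma(p_A)$ is homotopic to the image of a term of $A$.
\item[(L3)] Every exact $e:M\to E$ factors through a left exact functor
$\bar e:LM\to E$.
\end{enumerate}

We now put the eliminators in a convenient form. Let $P$ be a type over $\Gamma$
with the constructors of an inductive former; for $\Id$ take
$P=\sum_{x,y}\Id(x,y)$. Let $Q$ be a family over $P$ and $\Meth$ the type of the
remaining premises of the elimination rule.

For $\Id$, $0$ and $+$ put $Z=\prod_PQ$, and let $\res:Z\to\Meth$ be restriction
along the constructors. For the pushout of $f$ and $g$ let $Z$ be the type of
triples consisting of $h:\prod_PQ$ and
$$k:\prod_z\Id\big((\glue\,z)_*\,h(\mathsf{inl}\,fz),\,h(\mathsf{inr}\,gz)\big),
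\qquad \beta:\prod_z\Id\big(\mathsf{apd}_h(\glue\,z),\,k\,z\big),$$
and put $\res(h,k,\beta)=(h\circ\mathsf{inl},h\circ\mathsf{inr},k)$. For these four
formers, an eliminator with its computation rules is a section of $\res$.

For $\N$ and $\W$, given $m:\Meth$, the two sides of the computation rules are
maps $a,b$ from $Z=\prod_PQ$ to another type. An eliminator provides $h:Z$ with
$a(h)\equiv b(h)$.

For an exact $e$ and $m:\Meth$, let $\Sol(m)\in E/e\Gamma$ be the fiber of
$e(\res)$ over $e(m)$ in the first four cases. In the last two let it be the
equalizer of $e(a)$ and $e(b)$. These definitions and the next lemma apply to any
category with families that has $1$, $\Sigma$, $\Pi$ and $\Id$.

\begin{lemma}
\label{dictionary}
Let $e$ be exact.
\begin{enumerate}
\item The sections of $e(\Meth)$ are the algebra structures on $e(\sum_PQ)$ over
the one on $eP$. The sections of $\Sol(m)$ are the sections of $e(\sum_PQ)\to eP$
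in the $\infty$-category of algebras. In particular $\Sol(m)$ is final when $eP$
is universal.
\item The image of the type of function extensionality is final. The image of the
type of univalence is final if and only if $e(\El)$ is univalent.
\item $e(\isSet(A))$ is the largest subobject of $e\Gamma$ over which $eA$ is
$0$-truncated.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $e$ takes $\Sigma$, $\Pi$ and $\Id$ to composition, dependent product
and the diagonal. Transport and $\mathsf{apd}$ are defined by path induction, so
their images are the unique extensions of their values at $\refl$ along the
equivalence $e(\refl)$. Hence a dependent path over $u$ becomes a lift of $u$ to
the total space, and $\mathsf{apd}_h(u)$ becomes the lift given by $h$. With this
translation the definitions of $\Meth$ and $\Sol$ read as in (1).

The space of sections of $e(\isContr(A))$ is contractible if $eA$ is final and is
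empty otherwise. The same holds after any base change. This gives (3) and shows
that $e(A\simeq B)$ represents equivalences. Function extensionality holds because
right adjoints preserve final objects. The type of univalence expresses that the
nonempty fibers of the classifying map of $e(\El)$ are contractible.
\end{proof}

In a $T$-category let $s_i\to u_i$ be the subobject that classifies the
$0$-truncated members of $\cK_i$. It is built by the formula for $\isSet$. So it
is preserved by logical functors, and $s_i\to1$ belongs to $\cK_{i+1}$.

The next lemma is essentially known; see \cite{AP} for universes and pushouts and
\cite{AGS} for the relation between induction and initiality.

\begin{lemma}
\label{LM}
For a model $M$ of $T$ the localization $LM$ is a $T$-category, and $\gamma$ takes
the data of all the formers to universal ones. Homomorphisms induce logical
functors. If $M$ is a model of $T^+$, then $\gamma(\iota)$ identifies
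$\gamma\St_i$ with $s_i$.
\end{lemma}
\begin{proof}
By (L2) all parameters in $LM$ come from types and terms, and every base change
comes from a context extension. Let $P$ be an inductive type. By (L2) and Lemma
\ref{dictionary}(1), every algebra over $\gamma P$ comes from some $Q$ and $m$, and
the eliminator gives it a section. Algebras have finite limits, so $\gamma P$ is
initial by Lemma \ref{spheres}(1). The assertions about $\UU_i$ and $\St_i$ follow
from the codes, the axioms and Lemma \ref{dictionary}(2,3). A homomorphism
preserves these representatives, and it induces a left exact functor by (L3).
\end{proof}

\subsection{A universe category defined by a logical functor}
\label{sec.univ}

\begin{problem}
\label{mainproblem}
Let $\mathbb T$ be $T$ or $T^+$. Let $M$ be a model of $\mathbb T$, $E$ a
$T$-category and $F:E\to LM$ a logical functor. To construct a homomorphism
$q:M'\to M$ of models of $\mathbb T$ and a logical equivalence $\bar e:LM'\to E$
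such that $F\bar e\simeq Lq$.
\end{problem}

This section constructs the underlying C-system and homomorphism. The solution is
completed in Construction \ref{constr.T} for $T$ and in Construction
\ref{constr.plus} for $T^+$.

Write $L=LM$ and form the fiber product of $\infty$-categories $D=M\times_LE$. Its
objects are triples $d=(\Gamma,X,\gamma\Gamma\simeq FX)$. Let $\Ty_E(d)$ be the
space of objects of $E/X$, and $\Tm_E(d)$ the space of such objects with a
section. Define $\Ty_L$ and $\Tm_L$ in the same way. In the $\infty$-category
${\cal P}(D)$ of presheaves of spaces put
\begin{equation}
\label{Ty}
\Ty=\Ty_M\times_{\Ty_L}\Ty_E,\qquad \Tm=\Tm_M\times_{\Tm_L}\Tm_E.
\end{equation}
A point $A\in\Ty(d)$ has an {\em $M$-part} $A_M$ and an {\em $E$-part} $A_E$.
Together they define an object $d.A$ over $d$. It represents the pull-back of
$\Tm\to\Ty$ along $A$, since mapping spaces in $D$ are fiber products.

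Choose a small simplicial category $\cal D$ presenting $D$. Let $\cE$ be the
category of simplicial functors from ${\cal D}^{op}$ to simplicial sets, with a
choice of pull-backs. It is the category of presheaves of sets on its full
subcategory of objects $y(d)\times\Delta^n$, which we call the {\em generators}. A
morphism is {\em $\kappa$-small} if its fibers have cardinality less than
$\kappa$. We use the following results of \cite[Sections 5, 6, 8]{Shulman}, in
particular Theorem 5.22 and its proof.
\begin{enumerate}
\item[(S1)] $\cE$ has a right proper simplicial model structure presenting
${\cal P}(D)$. Its cofibrations are the monomorphisms and its weak equivalences
are objectwise. Consequently pull-back along a fibration preserves trivial
cofibrations, and dependent product along a fibration preserves fibrations.
\item[(S2)] For every sufficiently large inaccessible $\kappa$ there is a
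univalent $\kappa$-small fibration $\wt V\to V$ with $V$ fibrant and with the
following property. If $X\to\Theta$ is a $\kappa$-small fibration, then any
pull-back square from its restriction over a subobject of $\Theta$ to
$\wt V\to V$ extends to a pull-back square over $\Theta$.
\end{enumerate}
Call a morphism a {\em covering} if it is objectwise a Kan fibration with discrete
fibers. A presheaf of sets on $M$ defines a discrete object of $\cE$, for which we
keep the same name. Morphisms of discrete objects are coverings, and so are
inclusions of unions of components.

\begin{lemma}
\label{coverings}
A morphism is a covering if and only if it has unique lifts against trivial
cofibrations. If $g$ is a covering and $gf$ is a fibration, then $f$ is a
fibration.
\end{lemma}
\begin{proof}
A covering has unique lifts objectwise, and by uniqueness these form a simplicial
natural transformation. For the converse test against the products of $y(d)$ with
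trivial cofibrations of simplicial sets. For the last assertion lift against $gf$
and use uniqueness for $g$.
\end{proof}

\begin{problem}
To construct a universe $p:\wt U\to U$ in $\cE$ that presents $\Tm\to\Ty$.
\end{problem}
\begin{construction}\rm
\label{constr.U}
Choose a fibration of fibrant objects $p_\flat:\wt U_\flat\to U_\flat$ presenting
$\Tm\to\Ty$. Choose $\kappa_0$ as in (S2), larger than $\cal D$ and $p_\flat$. For
$\mathbb T=T^+$ take it also larger than the objects $G$ and $R$ of Constructions
\ref{constr.G} and \ref{constr.R}, which do not depend on the choices below. Let
$V_0$ be the corresponding universe. Factor a classifying map of $p_\flat$ as a
trivial cofibration $U_\flat\to U'$ followed by a fibration $U'\to V_0$.

Choose successively universes $V_i$ for inaccessibles $\kappa_i$, with
$\kappa_{i+1}$ larger than $\kappa_i$, $V_i$ and $U'$. Then choose a universe $V$
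for an inaccessible $\kappa$ above all the $\kappa_i$. We may assume that
$V_0\subset V_1\subset\dots\subset V$, compatibly with the universal fibrations.
Indeed, (S2) gives classifying maps $V_i\to V_{i+1}$ and $\bigcup V_i\to V$. Factor
each in turn as a monomorphism followed by a trivial fibration, and note that (S2)
is preserved by pull-back along a trivial fibration.

By univalence the inclusions are monomorphisms in ${\cal P}(D)$. Let
$V^\circ\subset V$ be the union of the components that meet $V_0$. Then
$V_0\to V^\circ$ is a trivial cofibration, so it has a retraction $r$. Put
$U=V^\circ\times_{V_0}U'$. Let $v:U\to V$ be the projection, which is a fibration,
and let $p$ be the pull-back of $\wt V\to V$ along $v$.

The map $U_\flat\to U$ is a trivial cofibration along which $p$ pulls back to
$p_\flat$. So $p$ presents $\Tm\to\Ty$. The subobject $U^{(i)}=v^{-1}(V_i)$ is
fibrant and $\kappa_{i+1}$-small, and its inclusion in $U$ is a weak equivalence.
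\end{construction}

Let $\Theta$ be an object with subobjects $\Theta_0\subset\Theta_1\subset\cdots$. A
fibration over $\Theta$ is {\em bounded} if it is $\kappa$-small, and is
$\kappa_i$-small over each $\Theta_i$. A map $\Theta\to U$ is bounded if it takes
each $\Theta_i$ to $U^{(i)}$.

\begin{lemma}
\label{replace}
Let $C:\Theta\to U$, let $X\to\Theta$ be a bounded fibration, and let
$w:X\to(\Theta;C)$ be a weak equivalence over $\Theta$. Then there is a bounded
$C':\Theta\to U$ with $(\Theta;C')\cong X$, and a homotopy from $C'$ to $C$ that
induces $w$. For every $C$ there is such a $w$ with $X$ a $\kappa_0$-small
fibration.
\end{lemma}
\begin{proof}
By (S2) classify $X$ over $\Theta_0$ in $V_0$, extend over $\Theta_1$ in $V_1$, and
so on. Then extend from $\bigcup\Theta_i$ to a map $x:\Theta\to V$. By univalence
$w$ is induced by a homotopy from $x$ to $vC$. Lift this homotopy along $v$. For
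the last assertion take the fibration classified by $rvC$, which is homotopic to
$vC$.
\end{proof}

Let $\cR\subset\cE$ be the full subcategory of objects that are representable in
${\cal P}(D)$. It contains the generators and the final object. Taking
representing objects gives a functor $\cR\to D$, that is, functors $\mu:\cR\to M$
and $e:\cR\to E$ with $\gamma\mu\simeq Fe$. If $\Gamma$ is represented by $d$, then
a map $A:\Gamma\to U$ gives a point of $\Ty(d)$ and $(\Gamma;A)$ is represented by
$d.A$. Writing $\Sec$ for the space of sections, we have
\begin{equation}
\label{Sec}
\Sec(A)\simeq\Sec(A_M)\times_{\Sec(\gamma A_M)}\Sec(A_E).
\end{equation}
Here $\Sec(A_M)$ is the set of terms of $A_M$. To show that a fibration is trivial
it is enough to show that every map from an object of $\cR$ to its base has a
contractible space of lifts.

\begin{problem}
Put $M'=CC(\cE,p)$. To construct a homomorphism of C-systems $q:M'\to M$ that takes
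types and terms to their $M$-parts.
\end{problem}
\begin{construction}\rm
Let $\tau:\cE\to PreShv(M)$ be left adjoint to the formation of discrete objects.
It takes $\Gamma\in\cR$ to the presheaf represented by $\mu\Gamma$. The $M$-parts
give a square from $\tau(p)$ to $\partial$. For $A:\Theta\to U$ the induced map
$$\tau(\Theta;A)\to\tau\Theta\times_{\Ty_M}\Tm_M$$
is invertible when $\Theta\in\cR$. Both sides preserve colimits in
$\Theta\in\cE/U$, so it is always invertible. Therefore (V2) applies, and (V3)
gives $q$. As a functor $q$ is isomorphic to $\mu\circ int$.
\end{construction}

A map from $\Gamma\in\cR$ to an object of premises is a list of types and terms
over iterated extensions of $\Gamma$. It has an $M$-part, natural in $\Gamma$.
Since $\cR$ contains the generators, this defines a morphism to the corresponding
discrete object of premises of $M$. We call an operation on $p$ {\em compatible}
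if these morphisms intertwine it with the operation of $M$. The homomorphism $q$
preserves all compatible operations.

For $Z:\Theta\to U$ we write $Z_M$ also for the covering
$\Theta\times_{\Ty_M}\Tm_M$ of $\Theta$.

\begin{lemma}
\label{sections}
Let $w:(\Theta;Z)\to(\Theta;Y)$ be a fibration over $\Theta$ whose $E$-part at
every $\Gamma\to\Theta$ with $\Gamma\in\cR$ is invertible. Then every section of
$Z_M\to Y_M$ is the $M$-part of a section of $w$.
\end{lemma}
\begin{proof}
The map $(\Theta;Z)\to(\Theta;Y)\times_{Y_M}Z_M$ is a fibration by Lemma
\ref{coverings} and a weak equivalence by (\ref{Sec}). Every object is cofibrant,
so this map has a section.
\end{proof}

\subsection{Construction of the $T$-structure}
\label{sec.T}

We treat the formers in the order $1$, $\Sigma$, $\Pi$, $\Id$, followed by the
others. For a given former let $\Par$ be its object of parameters; for $\Id_A$
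the only parameter is $A$. Filter $\Par$ by the subobjects $\Par_i$ on which all
the type parameters take values in $U^{(i)}$.

Let $\Dat\to\Par$ be the object of pairs $(C,c)$. Here $C$ is a type (for $\Id$, a
family of types) and $c$ is the list of terms that makes $C$ a datum as in Section
\ref{sec.loc}. This map is a fibration by (S1). Let $\Dat^\circ\subset\Dat$ be the
union of the components on which the $M$-part is the datum specified by $M$ and the
$E$-part is universal. It is a subobject because both conditions are stable under
substitution.

\begin{lemma}
\label{formation}
The map $\Dat^\circ\to\Par$ is a trivial fibration.
\end{lemma}
\begin{proof}
It is a fibration by Lemma \ref{coverings}. Let $\theta:\Gamma\to\Par$ with
$\Gamma\in\cR$. A lift of $\theta$ to $\Dat$ is chosen in finitely many steps: first
a type and then terms, each over an iterated extension of $\Gamma$. Apply
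(\ref{Ty}) and (\ref{Sec}) at each step. The space of lifts is then
$$\Dat_M(\theta)\times_{\Dat_L(\theta)}\Dat_E(\theta),$$
where the factors are the spaces of data in $M$, $L$ and $E$. The constructors of
$\W$ and of pushouts involve the formers $\Pi$ and $\Id$, which have been
constructed earlier. Their $E$-parts lie in contractible spaces of universal data,
so they are coherently identified with the dependent product and the diagonal.

By Lemma \ref{LM} the datum specified by $M$ becomes universal in $L$. The functor
$F$ preserves universal data. So the space of lifts to $\Dat^\circ$ is a fiber
product of three contractible spaces.
\end{proof}

\begin{lemma}
\label{modify}
Let $(C,c)$ be a section of $\Dat^\circ$. Let $X$ be a bounded fibration with a
structure $c'$ of the same kind as $c$. Let $w$ be a fiberwise weak equivalence
from $X$ to the fibration classified by $C$, commuting with the structures up to
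homotopy. Then $(X,c')$ is classified by a bounded section of $\Dat^\circ$. For
pushouts it is enough that $c'$ consist of the point constructors.
\end{lemma}
\begin{proof}
Take $C'$ from Lemma \ref{replace}. The homotopy from $C'$ to $C$ shows that the
$M$-part of $w$ is the identity and that its $E$-part is invertible. Hence
$(C',c')$ has the same $M$-part as $(C,c)$ and an equivalent $E$-part. For
pushouts, the homotopy extends to one between the data without $\glue$. Lift it
along the fibration that forgets $\glue$.
\end{proof}

The point constructors of $0$, $+$, pushouts, $\N$ and $\W$ form an algebra
$c:\Phi P\to P$ for an endofunctor $\Phi$ of $\cE/\Par$. The value $\Phi X$ is
respectively $\emptyset$, $A\amalg B$, $A\amalg B$, $1\amalg X$ and $\sum_AX^B$.
These functors preserve monomorphisms and trivial fibrations.

Call an algebra {\em cellular} if $c$ is a monomorphism and $P$ is the union of a
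continuous chain of subobjects $P_\alpha$ with $P_0=\emptyset$ and
$c^{-1}(P_{\alpha+1})\subset\Phi P_\alpha$. This property is stable under base
change. The use of partial elements in the next proof is modelled on Swan's
identity types \cite{Swan}.

\begin{lemma}
\label{cellular}
\begin{enumerate}
\item A trivial fibration of algebras $X\to P$ with $P$ cellular has a section that
is a morphism of algebras.
\item For every algebra $P$ on a $\kappa_0$-small fibration over $\Par$ there is a
trivial fibration of algebras $P'\to P$ with $P'$ bounded and cellular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that a section $h$ is defined on $P_\alpha$ and satisfies
$h\,c=c_X\,\Phi(h)$ on $c^{-1}(P_\alpha)$. The same equation defines $h$ on
$P_{\alpha+1}\cap\mathrm{im}(c)$, and the two definitions agree on the overlap.
Extend $h$ to $P_{\alpha+1}$ by lifting. Take unions at limit ordinals.

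(2) For $Y\to P$ let $\Psi Y\to P$ be the partial map classifier, in $\cE/P$, of
$\Phi Y\to\Phi P\to P$. It is injective in $\cE/P$, that is, a trivial fibration.
The functor $\Psi$ is accessible and preserves monomorphisms. So the chain
$P'_\alpha=\Psi^\alpha(\emptyset)$ converges to an object $P'\cong\Psi P'$. The
inclusion of the total elements $\Phi P'\to\Psi P'$ is a monomorphism, and the
preimage of $\Psi P'_\alpha$ under it is $\Phi P'_\alpha$. Thus $P'$ is cellular.

The construction commutes with base change. Over a generator that maps to
$\Par_i$, all its inputs have cardinality less than $\kappa_i$. Since $\kappa_i$ is
inaccessible, the chain stops before $\kappa_i$ and the result is
$\kappa_i$-small.
\end{proof}

\begin{construction}\rm
\label{constr.T}
We solve Problem \ref{mainproblem} for $T$.

{\em Step 1: $1$, $\Sigma$ and $\Pi$.} Choose a section $(C,c)$ of $\Dat^\circ$. The
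structure $c$ compares $(\Par;C)$ with the final object, sum or product computed in
$\cE$. By (\ref{Sec}) and universality the comparison is a weak equivalence. The
object computed in $\cE$ is a bounded fibration, so by Lemma \ref{modify} it is
classified by a bounded section of $\Dat^\circ$. This gives the former with its
$\beta$- and $\eta$-rules. Formation and $c$ are compatible by the definition of
$\Dat^\circ$. The remaining operation is compatible because it is inverse to $c$.

{\em Step 2: inductive formers and constructors.} By Lemmas \ref{formation} and
\ref{replace} and homotopy lifting, $\Dat^\circ$ has a section whose type takes
values in $U^{(0)}$. For $\Id$ we use this section. For the other formers we replace
it by a bounded cellular one, using Lemmas \ref{cellular}(2) and \ref{modify}.
Once $\Id$ has been chosen, $e:\cR\to E$ is exact.

{\em Step 3: eliminators for $\Id$, $0$, $+$ and pushouts.} The point constructors
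form a monomorphism $K\to P$, where $K$ is a finite coproduct of fibrations. For
$\Id$ this holds because $\refl$ lifts the diagonal. Pull-back to $K$ and to $P$
preserves trivial cofibrations. Hence the pushout-product of $K\to P$ with a
trivial cofibration is a trivial cofibration, and $\prod_PQ\to\prod_KQ$ is a
fibration. It follows that $\res$ is a fibration.

The $E$-part of $\res$ is invertible. For $\Id$ this holds because $e(\refl)$ is
invertible. For the others apply Lemma \ref{dictionary}(1) to the generic $m$.
Lemma \ref{sections} now lifts the eliminator of $M$ to a section of $\res$.

{\em Step 4: eliminators for $\N$ and $\W$.} We work over the object of premises
$(\theta,Q,m)$. Consider the fibration of pairs consisting of $h\in\prod_PQ$, with
$M$-part given by the eliminator of $M$, and a simplicial path from $h\,c$ to
$m\,\Phi(h)$. By (\ref{Sec}), its space of lifts at $\Gamma\in\cR$ is a homotopy
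fiber of the map from the sections of $\Sol(m)$ in $E$ to its sections in $L$. Both
spaces are contractible by Lemma \ref{dictionary}(1). So we can choose such an $h$
and such a path $\omega$.

It remains to make the equation strict. Let $Q'\to P$ be the trivial fibration
whose fiber over $x$ consists of the simplicial paths in $Q_x$ that start at
$h(x)$. Let $t$ be its section by constant paths, and $\epsilon:Q'\to Q$ the
endpoint fibration. The map $\Phi t$ is a section of a trivial fibration, hence a
trivial cofibration. Regard $\omega$ as a map $\Phi P\to Q'$. We have
$\epsilon\,\omega=m\,\Phi(\epsilon)\,\Phi(t)$, so there is a lift $\Phi Q'\to Q'$ of
$m\,\Phi(\epsilon)$. This makes $\epsilon$ and $Q'\to P$ morphisms of algebras.

By Lemma \ref{cellular}(1) the latter has an algebra section $t'$. The section
$\epsilon t'$ satisfies the computation rules. It is homotopic to $h$ and therefore
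has the required $M$-part.

{\em Step 5: universes.} Put
$$U_i=\{(a,A)\in\Sec(\UU_i)\times U^{(i)}\ |\ \El\,a=A_M,\ A_E\in\cK_i\},$$
where $\Sec(\UU_i)$ is the presheaf of terms of $\UU_i$ in $M$. This is a covering of
$U^{(i)}$, so it is fibrant and $\kappa_{i+1}$-small. By (\ref{Ty}) and univalence in
$E$ and $L$, it is represented by $(\UU_i,u_i,\gamma\UU_i\simeq Fu_i)$. Apply Lemma
\ref{replace} to $\Theta=1$, with $\Theta_k$ empty for $k\le i$ and $\Theta_k=1$
otherwise. It exhibits $U_i$ as a closed type in $U^{(i+1)}$ with parts $\UU_i$ and
$u_i$. The $M$-part of a term $(a,A)$ of this type is $a$.

Put $\El(a,A)=A$, and let the lift act on $a$ only. Define each code by using the
code of $M$ in the first component and the type constructed above in the second.
The second component lies in the required $U^{(k)}$ by boundedness. Its $E$-part
lies in $\cK_k$ because $E$ is a $T$-category. All the equations hold in each
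component, and all these operations are compatible.

{\em Step 6: axioms.} By Lemma \ref{dictionary}(2) the types of the axioms have
final $E$-parts. Lemma \ref{sections} with $Y=1$ lifts their terms from $M$.

Thus $M'$ is a model of $T$ and $q$ is a homomorphism of models. By (L3) the exact
functor $e\circ int$ induces a left exact $\bar e:LM'\to E$, and
$F\bar e\simeq Lq$.

Let $\Gamma\in\cR$ and $X\in E/e\Gamma$. By (L2) the object $FX$ comes from a type of
$M$, so by (\ref{Ty}) $X$ is equivalent to $A_E$ for some $A:\Gamma\to U$. Similarly,
by (L2) and (\ref{Sec}), every section of any $A_E$ is homotopic to the $E$-part of a
section of $A$. Every morphism of $LM'$ is equivalent to a canonical projection, so
Lemma \ref{spheres}(2) shows that $\bar e$ is an equivalence. It is logical by
Step 5.
\end{construction}

\begin{remark}\rm
\label{freedom}
Steps 3--6 use only that the sections chosen in Step 2 are bounded and, for formers
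other than $\Id$, cellular. Any other such sections will do.
\end{remark}

\subsection{Construction of the $T^+$-structure}
\label{sec.plus}

Now let $M$ be a model of $T^+$. We obtain (G) and (A) by making particular choices
in Step 2. The strict sets will be coverings.

By (G) the terms of $M$ and the paths between them form a groupoid
$G_M\rightrightarrows\Tm_M$ over $\Ty_M$. Let $X^M_\bullet$ be its nerve. Over a type
$A\in\Ty_M(\Gamma)$ the nerve is represented by a simplicial object of $M/\Gamma$,
functorially in $(\Gamma,A)$. Applying $\gamma$ and taking spaces of sections gives a
simplicial object $X^L_\bullet$ and a map $X^M_\bullet\to X^L_\bullet$.

Since $\gamma$ inverts $\refl$, all the structure maps of $X^L_\bullet$ are
invertible. So in ${\cal P}(D)$ we get a map
$|X^M_\bullet|\to|X^L_\bullet|\simeq X^L_0\to\Tm_L$. Put
$$\cQ=|X^M_\bullet|\times_{\Tm_L}\Tm_E.$$
The map $\Tm\to\cQ$ over $\Ty$ is a base change of $\Tm_M\to|X^M_\bullet|$. Therefore
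\begin{equation}
\label{kernel}
\Tm\times_{\cQ}\Tm\simeq G_M\times_{\Tm_L}\Tm_E.
\end{equation}
This object factors the diagonal of $\Tm$ over $\Ty$. The factorization is the fiber
product of the one given by $\Id$ in $M$ with those in $L$ and $E$ whose first map is
invertible. By (\ref{Sec}) it is equivalent to the factorization given by any section
of $\Dat^\circ$ for $\Id$.

\begin{problem}
To construct a groupoid $G\rightrightarrows\wt U_\flat$ over $U_\flat$ in $\cE$, with
a functor to $G_M$, such that $G\to\wt U_\flat\times_{U_\flat}\wt U_\flat$ is a
fibration. Together with its identities and its map to $G_M$, the object $G$ is to
present (\ref{kernel}).
\end{problem}
\begin{construction}\rm
\label{constr.G}
This is a relative form of the representation of spaces by simplicial groupoids
\cite{DK}. For a groupoid $G$ in $\cE$ let $|G|\in\cE$ be the diagonal of its nerve.
Thus $|G_M|$ presents $|X^M_\bullet|$. Present $\cQ$ by a factorization
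$$\wt U_\flat\to\cQ\to U_\flat\times_{\Ty_M}|G_M|$$
whose second map is a fibration. Let $\Path$ be the object of triples $(x,y,\omega)$,
where $x,y\in\wt U_\flat$ and $\omega$ is a simplicial path between their images
within a fiber of $\cQ\to U_\flat$. It presents (\ref{kernel}).

Paths in $|G_M|$ between two objects are the arrows of $G_M$. So $\Path$ is a
fibration over the pull-back of $G_M$ to $\wt U_\flat\times_{U_\flat}\wt U_\flat$.
That pull-back is a covering, so $\Path\to\wt U_\flat\times_{U_\flat}\wt U_\flat$ is
a fibration.

Consider groupoids $G$ over $U_\flat$ with objects $\wt U_\flat$, equipped with a
functor to $G_M$ and a map $|G|\to\cQ$ under $\wt U_\flat$ and over
$U_\flat\times_{\Ty_M}|G_M|$. The map $G\times\Delta^1\to|G|$ then gives
$G\to\Path$, which takes identities to constant paths. The groupoid with only
identity arrows is an example.

Suppose given a square from a monomorphism $K\to K'$ to $G\to\Path$. Let $G'$ be
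obtained from $G$ by freely adjoining the arrows $K'$, subject to the identification
along $K$. The composite $K'\to\Path\to G_M$ extends the functor to $G'$. We claim
that
\begin{equation}
\label{attach}
|G|\cup_{K\times\Delta^1\,\cup\,K'\times\partial\Delta^1}(K'\times\Delta^1)\to|G'|
\end{equation}
is a trivial cofibration. At each generator, $G'$ is obtained from $G$ by adding free
invertible arrows indexed by $K'\setminus K$. Attaching the corresponding edges to
the nerve of $G$ gives a subcomplex of the nerve of $G'$. It is aspherical and has
fundamental groupoid $G'$, so its inclusion is a weak equivalence. Taking diagonals
proves the claim.

The square defines a map from the source of (\ref{attach}) to $\cQ$, and this extends
to $|G'|$ by lifting. So the lifting problem is solved in $G'$. Both $G$ and $|G|$
commute with unions of chains. The small object argument, applied to a generating
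set of monomorphisms, therefore yields a groupoid for which $G\to\Path$ is a trivial
fibration.
\end{construction}

Next let $N_\flat$ be the presheaf on $D$ represented by
$(\N,\N_E,\gamma\N\simeq F\N_E)$. By the case $\mathbb T=T$ of Problem
\ref{mainproblem}, the category $E$ is the localization of a model of $T$. So
$\N_E$, like $\gamma\N$, is $0$-truncated and is a commutative semiring in the
homotopy category.

Addition and multiplication are determined up to homotopy by their recursion
equations. Hence $F$ preserves them, and $\gamma$ takes the operations (A) of $M$ to
them. It follows that $N_\flat$ is a presheaf of sets and a commutative semiring with
$\mathsf{suc}\,x=x+1$. Taking $M$-parts is a semiring homomorphism.

\begin{problem}
To construct a trivial fibration $R\to N_\flat$ of commutative semirings in $\cE$ such
that $R$, with $0$ and $x\mapsto x+1$, is a cellular algebra.
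\end{problem}
\begin{construction}\rm
\label{constr.R}
Apply the small object argument in commutative semirings to $\mathbb N\to N_\flat$,
using the free maps on a generating set of monomorphisms. This gives
$R=\bigcup R^\alpha$ and a trivial fibration $R\to N_\flat$. At each generator of
$\cE$, the semiring $R^{\alpha+1}$ is a polynomial semiring over $R^\alpha$. The
restriction maps take each new variable to a new variable or to an element of
$R^\alpha$. In particular the elements of $R$ are polynomials with coefficients in
$\mathbb N$, so $1\amalg R\to R$ is a monomorphism.

The ordinals form a commutative semiring under the natural (Hessenberg) sum and
product, and these operations are monotone. Define homomorphisms $\nu$ from the values
of $R$ to the ordinals by induction on $\alpha$. Send all the new variables of
$R^{\alpha+1}$ to one ordinal that exceeds all the values of $\nu$ on $R^\alpha$.
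Restriction does not increase $\nu$ on variables, hence not on any element. Also
$\nu(x+1)=\nu(x)+1$. So the subobjects $R_\beta=\{x\,|\,\nu(x)<\beta\}$ show that $R$
is cellular.
\end{construction}

Let $V_i^0\subset V_i$ be the union of the components over which the fibers of
$\wt V_i$ are homotopy discrete. Let $V_i^s\subset V_i^0$ be the largest subobject over
which $\wt V_i$ is a covering.

\begin{lemma}
\label{strictV}
The object $V_i^s$ is fibrant and $V_i^s\to V_i^0$ is a weak equivalence.
\end{lemma}
\begin{proof}
For a fibration $X\to\Theta$ define $\pi X\to\Theta$ as follows. Its fiber over a map
$\theta$ from a generator is the set of components of the space of lifts of $\theta$
to $X$. Restriction to a vertex of $\Delta^n$ does not change this set, so $\pi X$ is a
covering. By Lemma \ref{coverings} it is a fibration.

The construction commutes with pull-back. The surjection $X\to\pi X$ is a weak
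equivalence when the fibers of $X$ are homotopy discrete, and an isomorphism when $X$
is a covering.

Apply this to the universal fibration over $V_i^0$. By (S2) we can classify $\pi X$ by
a map that is the identity on $V_i^s$. This map is a retraction of $V_i^0$ onto
$V_i^s$, so $V_i^s$ is fibrant. By univalence it is homotopic to the identity of
$V_i^0$.
\end{proof}

\begin{construction}\rm
\label{constr.plus}
We solve Problem \ref{mainproblem} for $T^+$.

{\em Identity types.} Retract $U$ onto $U_\flat$, and lift this to a retraction of
$\wt U$ onto $\wt U_\flat$. Both are weak equivalences. Pull the groupoid $G$ of
Construction \ref{constr.G} back along them, and keep the name. We get a groupoid
with objects $\wt U$ such that $G\to\wt U\times_U\wt U$ is a $\kappa_0$-small
fibration.

Let $U^s\subset U$ be the largest subobject over which $p$ is a covering and the
$M$-part satisfies reflection, meaning that $G_M$ has only identity arrows. Over $U^s$
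the diagonal of $p$ is a covering, hence a fibration. The map of identities
$\wt U\to G$ is a weak equivalence there by (\ref{kernel}). So over $U^s$ there is a
strong deformation retraction of $G$ onto the identities, fiberwise over
$\wt U\times_U\wt U$.

Let $G^s\subset G$ consist of the arrows all of whose restrictions lying over $U^s$ are
identities. This is a subgroupoid, and over $U^s$ it consists of the identities. We
argue as in the equivalence extension theorem \cite[Section 3.4]{KL21}. The
deformation over $U^s$, the constant homotopy of $G^s$, and the identity of $G$ at time
$0$ agree on their overlaps. By lifting they extend to a fiberwise homotopy of $G$. At
time $1$ it takes the part over $U^s$ to the identities, so it takes $G$ into $G^s$.
Thus $G^s$ is a fiberwise deformation retract of $G$. In particular it is a fibration
equivalent to $G$.

By Lemma \ref{modify} and the remark after (\ref{kernel}), $G^s$ with its identities is
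classified by a bounded section of $\Dat^\circ$. We take this section for $\Id$. The
groupoid structure gives (G). It is compatible because $G^s\to G_M$ is a functor.

{\em Natural numbers.} The object $R$ of Construction \ref{constr.R} is fibrant. Both
$R$ and the algebra given by any section of $\Dat^\circ$ for $\N$ are homotopy discrete,
with algebra of components $N_\flat$. So they are related by a weak equivalence that
commutes with the constructors up to homotopy. By Lemma \ref{modify} we may take $R$ for
$\N$. This gives compatible operations (A).

By Remark \ref{freedom} the rest of Construction \ref{constr.T} applies to these
choices. It provides the $T$-structure and the equivalence $\bar e$.

{\em Strict sets.} Put
$$S'_i=\{(s,a,A)\in\Sec(\St_i)\times U_i\ |\ \iota s=a,\ A_E\mbox{ is $0$-truncated}\},
\qquad S_i=S'_i\times_{V_i}V_i^s.$$
The object $S_i'$ is a covering of $U_i$, so $S_i'\to V_i$ is a fibration. It lands in
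$V_i^0$, because all three spaces on the right of (\ref{Sec}) are homotopy discrete for
such $A$. By Lemma \ref{strictV} and right properness, $S_i$ is fibrant and
$S_i\to S_i'$ is a weak equivalence.

By Lemma \ref{LM} both objects are represented by $(\St_i,s_i,\gamma\St_i\simeq Fs_i)$.
As in Step 5, Lemma \ref{replace} makes $S_i$ a closed type with parts $\St_i$ and
$s_i$, and with a code in $U_{i+1}$. Put $\iota(s,a,A)=(a,A)$, and let the lift act on $s$
and $a$.

For $(s,a,A)\in S_i$ the type $A$ lies in $U^s$, since $M$ satisfies (R2). Over $U^s$ the
identity type is the diagonal. This proves (R2).

Define the codes of (R1) by using those of $M$ on $s$ and those of $U_i$ on $(a,A)$. Their
$E$-parts are $0$-truncated, and we have to check that they classify coverings. By Step 1
the formers $1$, $\Sigma$ and $\Pi$ are computed in $\cE$. Identities and composites of
coverings are coverings. The dependent product of a covering along a fibration is a
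covering, by adjunction, Lemma \ref{coverings} and (S1). The identity type is the diagonal
of a covering, which is a covering. The equations of (R1) hold in each component, and
the operations are compatible.

Finally, the $E$-part of $\iota$ is the inclusion $s_i\to u_i$. By Lemma
\ref{dictionary}(3) the type in (R3) has a final $E$-part, and Lemma \ref{sections} lifts
its term from $M$.
\end{construction}

\subsection{Every term of $T^+$ is homotopic to a term of $T$}

\begin{lemma}
\label{split}
Let $M$ be $I$ or $I^+$. For every logical functor $F:E\to LM$ there is a logical functor
$\sigma:LM\to E$ with $F\sigma\simeq\mathrm{id}$.
\end{lemma}
\begin{proof}
Take $q:M'\to M$ from Construction \ref{constr.T} or \ref{constr.plus} respectively. Since
$M$ is initial, there is a homomorphism $t:M\to M'$, and $qt=\mathrm{id}$. Put
$\sigma=\bar e\circ Lt$.
\end{proof}

\begin{theorem}
\label{main}
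The functor $Lj:LI\to LI^+$ is an equivalence. Consequently, for every context $\Gamma$ of
$T$ one has:
\begin{enumerate}
\item If $A$ is a type of $T$ over $\Gamma$ and $t$ is a term of $jA$ in $T^+$, then there
is a term $t'$ of $A$ in $T$ such that $\Id(jt',t)$ is inhabited in $T^+$.
\item If $B$ is a type of $T^+$ over $j\Gamma$, then there is a type $A$ of $T$ over
$\Gamma$ such that $jA\simeq B$ is inhabited in $T^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
The functor $Lj$ is logical by Lemma \ref{LM}. Lemma \ref{split} for $I^+$ gives a logical
$\sigma:LI^+\to LI$ with $Lj\circ\sigma\simeq\mathrm{id}$. Lemma \ref{split} for $I$,
applied to $\sigma$, gives $\sigma'$ with $\sigma\sigma'\simeq\mathrm{id}$. So $\sigma$ has
a left and a right inverse. It is therefore an equivalence, and so is $Lj$.

In (1), the section $\gamma t$ comes from a section of $\gamma(p_A)$ in $LI$, which by (L2)
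comes from a term $t'$. Then $\gamma(jt')$ and $\gamma t$ are homotopic sections. Hence the
image of $\Id(jt',t)$ has a section, and (L2) for $I^+$ gives a term.

In (2), the object $\gamma(p_B)$ comes from an object of $LI/\gamma\Gamma$, which by (L2)
comes from a type $A$. The image of $jA\simeq B$ has a section, and (L2) again gives a term.
\end{proof}

\begin{remark}\rm
A derivation uses finitely many axioms, and these can be placed in $\Gamma$. So
conservativity persists when both theories are extended by closed axioms stated in $T$, such
as excluded middle, choice or the propositional resizing axiom.
\end{remark}

\begin{example}\rm
\label{examples}
By (R3) the type $\St_i$ is equivalent to the type of sets in $\UU_i$. Taking sums over the
two sides gives further equivalences. The type of propositions is equivalent to the type of
strict sets that are propositions, and any two terms of such a strict set are judgmentally
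equal. The types of monoids, groups and rings are equivalent to the types of such structures
on strict sets, in which every provable equation between elements is judgmental. The type of
categories is equivalent to the type of categories with strict sets of morphisms, with no
condition on the objects. In these every commutative diagram commutes judgmentally. By
Theorem \ref{main}, a statement of $T$ proved with any of these devices is provable in $T$.
\end{example}

In $T^+$ the type $\N$ satisfies (A) and is equivalent to a strict set, but we have not made
it a strict set itself. Our construction of its eliminator needs a cellular algebra, and
$N_\flat$ need not be cellular. We leave the following open.

{\bf Question.} Does Theorem \ref{main} remain true if the reflection rule is imposed on
$\N$, while its eliminator into arbitrary types keeps its judgmental computation rules?

\end{document}
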